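# A uniform stable range for stretched root posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dana proved that when a vertex of a crystallographic Coxeter diagram is stretched into a path of length $n$, the downset of a fixed root stabilizes and its size becomes a polynomial in $n$, beyond a threshold depending on the root. We show that polynomiality begins at an absolute constant, for every root of every Coxeter group of finite rank. The range $n\ge 23$ always works. For forests, and more generally for diagrams without odd-labelled cycles, $n\ge2$ works and is optimal. We also bound the degree independently of the root, treat all lower weak order intervals, and count shards exactly for every $n\ge0$.

## 1. Results

Let $(W,S)$ be a Coxeter system of finite rank with diagram $G$. Let $V$ have basis $(\alpha_s)_{s\in S}$ and the symmetric form $(\alpha_s,\alpha_{s'})=-2\cos(\pi/m_{ss'})$, where any value $\le-2$ is allowed if $m_{ss'}=\infty$. Let $\Phi$ be the root system. The *root poset* on $\Phi^+$ has covers $s\beta<\beta$ for $\beta\ne\alpha_s$ with $(\beta,\alpha_s)>0$. It is graded by depth, and simple roots have depth 1.

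Fix a vertex $x$ and a partition $L\sqcup R$ of its neighbours. The *stretched diagram* $G_n$ replaces $x$ by a path $x_0,\dots,x_n$ with labels 3, attaching $L$ to $x_0$ and $R$ to $x_n$. Write $W_n,V_n,\Phi_n$ for the associated objects. Setting $\alpha_x=\sum_i\alpha_{x_i}$ gives inclusions $\Phi\subseteq\Phi_n$ and $W\subseteq W_n$. For $\alpha\in\Phi^+$, let $D_n$ be the downset of $\alpha$ in $\Phi_n^+$.

**Previous results.** For crystallographic root systems, Dana [D] proved the following.

- The depth of $\alpha$ in $\Phi_n$ is $\operatorname{depth}(\alpha)+tn$ for an integer $t$.
- (Main theorem.) For sufficiently large $n$, $D_n$ is the union of a fixed finite family of *stretching classes*. Such a class arises from one root by repeating, any number of times, certain consecutive coefficients on the path, with adjacent ones distinct. Hence $|D_n|$ is eventually a polynomial. The threshold and degree come from a graph constructed from $\alpha$.
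- For large $n$, the number of shards of $\alpha^\perp$ is a sum of exponentials and is $O((t+1)^n)$.

Related later work concerns shard modules [DST], the embedding $W\subseteq W_1$ [L], and chains in the root poset [BHS]. I know of no later improvement of the downset theorem.

**New results.** No crystallographic hypothesis is made. The depth formula, and hence $t$, extends to this setting (see §4).

**Theorem A.** *Let $\alpha\in\Phi^+$.*

1. *There is a polynomial of degree at most $|S|+1$ that equals $|D_n|$ for all $n\ge23$.*
2. *Suppose $G$ has no cycle all of whose labels are odd. Then there are integers $0\le r_\xi\le|S|+1$ such that*
$$|D_n|=\sum_{\xi\in D_2}\binom{n-2+r_\xi}{r_\xi}\qquad\text{for all } n\ge2.$$
*Polynomiality can fail at $n=1$, even for a simply laced tree.*
3. *For all $n\ge2t+2$, $D_n$ is the union of a fixed, explicit, finite family of stretching classes. They are disjoint under the hypothesis of (2).*

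I do not claim that 23 is optimal. When positive roots are identified with reflections, the root poset and the repetition of coefficients depend only on the Coxeter systems. So Theorem A applies to every Cartan matrix allowed in [D].

**Theorem B.** *Let $w\in W$, and let $X_n$ be the interval $[e,w]$ in the right weak order of $W_n$. There are integers $0\le r_\xi\le|S|+1$ such that*
$$|X_n|=\sum_{\xi\in X_2}\binom{n-2+r_\xi}{r_\xi}\qquad\text{for all }n\ge2.$$

The proof is bijective: Proposition 4 lists all elements of $X_n$.

**Theorem C.** *There are integers $c_0,\dots,c_t$ with $c_t>0$ such that, for every $n\ge0$, the hyperplane $\alpha^\perp\subset V_n^*$ has exactly $\sum_kc_k(k+1)^n$ shards. In particular, this number is asymptotic to $c_t(t+1)^n$.*

## 2. Preliminaries

For standard facts see [BB, H]. A root $\rho$ is *positive at* $u$ if $u^{-1}\rho>0$. The *walls* of $u$ are the roots $u\alpha_s$. The inversion set $N(u)$ consists of the positive roots that are negative at $u$, and weak order is inclusion of inversion sets.

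If $N(u)$ and $N(u')$ differ in one root $\rho$, then $\pm\rho$ is a wall of $u$ and $u'=s_\rho u$. Two roots in one inversion set have inner product $>-2$, since otherwise their cone contains infinitely many roots. We also use two published facts.

**(F1)** [Dy2, Lemma 4.1] A finite set of positive roots is an inversion set if and only if it is *biclosed*. This means that it and its complement each contain every root that is a positive combination of two of their members.

**(F2)** [De, Dy1] The roots in a subspace form the root system of a reflection subgroup. Its simple roots are those on the extreme rays of the cone spanned by its positive roots. Their pairwise products are $-2\cos(\pi/m)$ with $m\geq 2$ an integer, or $\le-2$.

### Coordinates

Extend $V$ to $\hat V=V\oplus\mathbb R\varepsilon$. Put $(\varepsilon,\varepsilon)=(\varepsilon,\alpha_x)=1$, put $(\varepsilon,\alpha_y)=(\alpha_x,\alpha_y)$ for $y\in L$, and put $(\varepsilon,\alpha_y)=0$ for all other $y$. Let $\hat V_n$ be the orthogonal sum of $\hat V$ and a space with orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$.

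With $\varepsilon_0=\varepsilon$ and $\varepsilon_{n+1}=\varepsilon-\alpha_x$, the vectors $\varepsilon_0,\dots,\varepsilon_{n+1}$ are orthonormal. Setting $\alpha_{x_i}=\varepsilon_i-\varepsilon_{i+1}$ embeds $V_n$ isometrically in $\hat V_n$, on which $W_n$ acts by reflections. The standard parabolic subgroup $\mathfrak S_n$ permuting $\varepsilon_1,\dots,\varepsilon_n$ changes the signs only of its own roots.

A root *involves* $k\in[n]$ if it is not orthogonal to $\varepsilon_k$, that is, if its coefficients at $x_{k-1}$ and $x_k$ differ.

For $J\subseteq[n]$, let $\iota_J:\hat V_{|J|}\to\hat V_n$ fix $\hat V$ and relabel the indices increasingly by $J$. On roots it repeats coefficients, so it preserves signs. By (F2), $\iota_J\Phi_{|J|}$ is exactly the set of roots involving only indices in $J$, because the images of the simple roots span the relevant cone. Let $W(J)\cong W_{|J|}$ be the corresponding subgroup. By (F1), each $u\in W_n$ has a *restriction* $u|_J\in W_{|J|}$, defined by $N(u|_J)=\iota_J^{-1}N(u)$.

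Call the unit vectors in the orbit $W\varepsilon$ *particles*. For a particle $\lambda$ and $k\in[n]$, the vector $\lambda-\varepsilon_k$ is a root. Its sign is independent of $k$ and $n$; call this the sign of $\lambda$. Let $\gamma_k(\lambda)$ be the positive one of $\pm(\lambda-\varepsilon_k)$. If $\lambda,\mu$ are orthogonal particles, then $\lambda-\mu=s_{\mu-\varepsilon_1}(\lambda-\varepsilon_1)$ lies in $\Phi$.

Call a root *rigid* if it is neither in $\Phi$ nor of the form $\pm\gamma_k(\lambda)$.

**Lemma 1.** *The group $W$ preserves the signs of rigid roots. For $w\in W$, let $T$ be the set of particles $\lambda$ such that $\lambda$ and $w^{-1}\lambda$ have opposite signs. The inversion set of $w$ in $\Phi_n$ is*
$$N=(N\cap\Phi)\sqcup\{\gamma_k(\lambda):\lambda\in T,\ k\in[n]\}.$$

*Proof.* The non-rigid roots form a $W$-stable set. It contains the inversions of every generator of $W$, those of $s_x$ being $\alpha_x$, $\varepsilon_0-\varepsilon_k$ and $\varepsilon_k-\varepsilon_{n+1}$. This gives the first claim. The second follows because $W$ fixes $\varepsilon_1,\dots,\varepsilon_n$. ∎

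## 3. Weak order intervals

Fix $w$, and split the finite set $T$ by sign as $T^+\sqcup T^-$. A rigid root has the same sign at all elements of $X_n$.

Let $\lambda\ne\mu$ in $T$ and $k\ne l$. The plane spanned by $\gamma_k(\lambda)$ and $\gamma_l(\mu)$ contains no other root of $N$. By (F1) and (F2), these are therefore the inversions of a length-two element of a dihedral group. Their inner product $c$ thus lies in $\{0\}\cup[1,\infty)$. Directly,
$$c=(\lambda,\mu)\text{ for equal signs},\qquad c=-(\lambda,\mu)\text{ for opposite signs}.\tag{1}$$

Write $\lambda\to\mu$ if $c>0$ and the root $\gamma_k(\lambda)-c\gamma_l(\mu)$ is positive. By the action of $\mathfrak S_n$, this does not depend on $k,l,n$. If $c>0$, exactly one of $\lambda\to\mu$ and $\mu\to\lambda$ holds.

The *entries* of $u\in X_n$ are $u_k=u|_{\{k\}}\in X_1$. Put
$$I_k=\{\lambda\in T:\gamma_1(\lambda)\in N(u_k)\},\qquad M_k=(T^+\cap I_k)\cup(T^-\setminus I_k).$$
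Thus $\lambda\in M_k$ means that $\varepsilon_k-\lambda$ is positive at $u$.

**Lemma 2.** *For $n\ge1$, taking entries identifies $X_n$ with the tuples in $X_1^n$ such that:*

- *(a) all entries have the same restriction to $W$;*
- *(b) $M_1\supseteq\dots\supseteq M_n$;*
- *(c) if $\lambda\to\mu$, $\lambda\in I_k$ and $l\ne k$, then $\mu\in I_l$.*

*Proof.* A tuple satisfying (a) defines a subset $I\subseteq N$. We test biclosedness plane by plane.

If a plane $\Pi$ contains at most one root of $N$, then $I\cap\Pi$ is empty or equals $N\cap\Pi$, so it is biclosed. If $\Pi$ is spanned by two roots of $N$ that together involve at most one index $k$, biclosedness follows from that of $N(u_k)$.

The remaining planes are spanned by $\gamma_k(\lambda)$ and $\gamma_l(\mu)$ with $k\ne l$. For $\lambda\ne\mu$, biclosedness is condition (c). For $\lambda=\mu$, the plane has type $A_2$ with third root $\pm(\varepsilon_k-\varepsilon_l)$, and biclosedness is condition (b). ∎

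Now fix $\xi\in X_2$ and a linear form $f$ on $\hat V_2$ that is positive on the walls of $\xi$. Put
$$Q=M_1\setminus M_2=\{\lambda\in T:f(\varepsilon_1)>f(\lambda)>f(\varepsilon_2)\}.$$
Then $Q\cap T^+=I_1\setminus I_2$ and $Q\cap T^-=I_2\setminus I_1$. By (c), if $\lambda\to\mu$ within $Q$, their signs are opposite. Call $\{\lambda,\mu\}$ an *upper pair* if $\lambda\in T^+$, and a *lower pair* otherwise. Let $B'$ be the union of the upper pairs and $B''$ the union of the lower pairs.

**Lemma 3.** *The sets $B'$ and $B''$ are disjoint, and $f$ is larger on every member of $B'$ than on every member of $B''$.*

*Proof.* Let $\lambda\to\mu$ in $Q$. Choose $\{k,l\}=\{1,2\}$ with $\lambda\in I_k$ and $\mu\notin I_k$. Since $(\gamma_k(\lambda),\gamma_k(\mu))=c-1$, the vector
$$\gamma_k(\lambda)-(c-1)\gamma_k(\mu)=\bigl(\gamma_l(\lambda)-c\gamma_k(\mu)\bigr)+\gamma_l(\mu)$$
is a positive root. Its $\varepsilon_k$-coefficient is $\pm c$. If $c>1$, it is rigid and hence positive at $\xi$. Then $\gamma_k(\lambda)$ is positive at $\xi$, a contradiction. So $(\lambda,\mu)=-1$, and
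$$\rho(\lambda,\mu)=\lambda+\mu-\varepsilon_1-\varepsilon_2$$
is a rigid root. It is positive for upper pairs and negative for lower pairs.

Suppose $\{\lambda,\mu\}$ is upper and $\{\lambda,\mu'\}$ is lower. Then $\mu,\mu'$ are distinct members of $Q$ of equal sign, so they are orthogonal. The reflection $s_{\mu-\mu'}\in W$ sends $\rho(\lambda,\mu)$ to $\rho(\lambda,\mu')$, contradicting Lemma 1. Thus $B'\cap B''=\varnothing$, and consequently $B'\perp B''$.

Finally, let $\{\lambda,\mu\}$ be upper and $\{\lambda',\mu'\}$ lower. Consider the rigid root
$$\theta=s_{\mu'-\varepsilon_2}s_{\lambda'-\varepsilon_2}\rho(\lambda,\mu)=\lambda+\mu-\lambda'-\mu'-\varepsilon_1+\varepsilon_2.$$
Swapping $\varepsilon_1,\varepsilon_2$ turns it into $\rho(\lambda,\mu)-\rho(\lambda',\mu')+(\varepsilon_1-\varepsilon_2)$, a sum of three positive roots. Hence $\theta$ is positive, so $f(\theta)>0$. This gives
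$$f(\mu-\mu')>f(\varepsilon_1-\lambda)+f(\lambda'-\varepsilon_2)>0.$$
The two members of each pair play symmetric roles here, so the lemma follows. ∎

Let $b'$ be the minimum of $f$ on $B'\cup\{\varepsilon_1\}$, and $b''$ its maximum on $B''\cup\{\varepsilon_2\}$. Then $b'>b''$. The *free particles* of $\xi$ are the $\nu\in T$ with $b'>f(\nu)>b''$. They are orthonormal, so their number $r=r_\xi$ is at most $\dim\hat V=|S|+1$. List them so that $f(\nu_1)>\dots>f(\nu_r)$.

Take $z\in(b'',b')$ different from all $f(\nu_i)$. Define $f_z$ on $\hat V_1$ by $f_z|_{\hat V}=f|_{\hat V}$ and $f_z(\varepsilon_1)=z$. It is a convex combination of $f\circ\iota_{\{1\}}$ and $f\circ\iota_{\{2\}}$, so it is positive on $\Phi_1^+\setminus N$. By (F1), the positive roots on which it is negative form the inversion set of an element of $X_1$. Denote this element by $\eta_j$, where $j$ is the number of $i$ with $f(\nu_i)>z$.

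Call $k$ a *middle* index if $1<k<n$.

**Proposition 4.** *For $n\ge2$, the fibre over $\xi$ of the map $X_n\to X_2$, $u\mapsto u|_{\{1,n\}}$, consists exactly of the tuples*
$$(\xi_1,\eta_{j_2},\dots,\eta_{j_{n-1}},\xi_2),\qquad 0\le j_2\le\dots\le j_{n-1}\le r_\xi.$$

*Proof.* Let $u$ be in the fibre and $k$ a middle index. For an upper pair $\lambda\to\mu$, we have $\lambda\in I_1$ and $\mu\notin I_1$. Condition (c) gives $\mu\in I_k$ and $\lambda\notin I_k$. So $B'\cap M_k=\varnothing$. Likewise $B''\subseteq M_k$.

If $\nu,\nu'\in Q$ are orthogonal and $f(\nu)>f(\nu')$, then $\nu-\nu'\in\Phi$ is positive at $u$. Hence $\nu\in M_k$ implies $\nu'\in M_k$. Every member of $Q\setminus(B'\cup B'')$ is orthogonal to the rest of $Q$. Together with (b), this shows that $M_k=\{\lambda\in T:f(\lambda)<z\}$ for some $z$ as above. So $u$ has the stated form.

Conversely, a tuple of this form satisfies (a) and (b). Suppose (c) fails, so $\lambda\to\mu$, $\lambda\in I_k$ and $\mu\notin I_l$ with $k\ne l$. We use condition (c) for $\xi$.

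- If $\lambda\notin Q$, then $\lambda\in I_1\cap I_n$. Hence $\mu\in I_1\cap I_n\subseteq I_l$.
- If $\mu\notin Q$, then $\mu\notin I_1\cup I_n$. Hence $\lambda\notin I_1\cup I_n\supseteq I_k$.
- If the pair is upper, then $k=l=1$. If it is lower, then $k=l=n$.

Each case is a contradiction. ∎

Counting these tuples proves **Theorem B**.

From now on, "fibre" refers to Proposition 4. Let $E=\{\nu_1,\dots,\nu_r,\varepsilon_2,\dots,\varepsilon_{n-1}\}$. This set is orthonormal and its differences are roots, so $\operatorname{Sym}(E)\subseteq W_n$. For $u$ in the fibre, list $E$ as $e_1,e_2,\dots$ so that each $e_i-e_{i+1}$ is positive at $u$. This identifies the fibre with the *shuffles* of $(\nu_i)$ and $(\varepsilon_k)$.

**Lemma 5.** *Let $n\ge3$. Two elements of a fibre differ by left multiplication by the permutation of $E$ relating their shuffles. There is a path $y_1,y_2,\dots$ in $G_n$, depending only on the fibre, such that $u\alpha_{y_i}=e_i-e_{i+1}$.*

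*Proof.* Swapping a particle with an adjacent $\varepsilon_k$ changes $N(u)$ by one root. So their difference is a wall, and the swap is left multiplication by the transposition. This proves the first claim and shows that $u^{-1}e_i$ is constant on the fibre.

If $r\ge1$, any two adjacent positions hold a particle and an $\varepsilon_k$ in some shuffle. Hence all $u^{-1}(e_i-e_{i+1})$ are simple.

If $r=0$ and $k,k+1$ are middle, the simple reflection $s=s_{x_k}$ stabilizes $N(u)$. So $N(su)=N(u)\sqcup\{\alpha_{x_k}\}$, and $\alpha_{x_k}$ is a wall of $u$. ∎

## 4. From intervals to downsets

From now on $w=s_\alpha$. Every $\rho\in N$ satisfies $(\rho,\alpha)>0$. In particular, roots orthogonal to $\alpha$ have constant sign on $X_n$, and no particle in $T$ is orthogonal to $\alpha$.

The reflection $s_\alpha$ exchanges $T^+$ and $T^-$. Since $\ell(s_\alpha)=2\operatorname{depth}(\alpha)-1$, Lemma 1 gives the depth formula with $t=|T^+|$.

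Let $Y_n=\{u\in X_n:\alpha\notin N(u)\}$. For $n\geq2$, this is the union of the fibres over $Y_2$. We claim that
$$u\in Y_n\iff u^{-1}\alpha>0\text{ and }(\rho,\alpha)>0\text{ for all }\rho\in N(u).\tag{2}$$
The forward implication is clear. For a reduced word $u=s_1s_2\cdots$, the right side says that $\alpha>s_1\alpha>s_2s_1\alpha>\cdots$ is a chain in the root poset. Extend this chain to a simple root $\alpha_s$. We obtain $p\ge u$ of length $\operatorname{depth}(\alpha)-1$ with $s_\alpha=psp^{-1}$. This product is reduced, so $u\le s_\alpha$.

It follows that $u\mapsto u^{-1}\alpha$ maps $Y_n$ onto $D_n$. Call $u$ a *lift* of $u^{-1}\alpha$. The lifts of that root form the set $\Gamma(u)u$, where
$$\Gamma(u)=\{g\in W_n:g\alpha=\alpha,\ gu\in Y_n\}.$$
Call a lift of a simple root $\alpha_s$ a *prefix with label $s$*. If $g\in\Gamma(u)$, extending $u$ and $gu$ by the same chain gives prefixes $p$ and $gp$ with the same label.

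The next lemma follows the idea of Brink's work on reflection centralizers [Br]. The resulting uniqueness of lifts goes back to Stembridge [St].

**Lemma 6.** *Any two prefixes are joined by a sequence of prefixes, called a route, with these properties. A step from $q$ with label $s$ to $q'$ with label $s'$ has $m_{ss'}\geq3$ odd and $q'\in q\langle s,s'\rangle$. All positive roots in the plane $\Pi=q\operatorname{span}(\alpha_s,\alpha_{s'})$ lie in $N$. The step changes the signs of exactly the roots of $\Pi$ other than $\pm\alpha$. No plane occurs twice.*

*Proof.* Join generic points in the $\alpha$-facets of the two chambers by a segment in $\alpha^\perp\subset V_n^*$. Roots of $\Phi_n^+\setminus N$ stay positive along it. So it lies in the Tits cone, and it runs through facets of prefixes, separated by finitely many faces of codimension two.

The positive roots vanishing on such a face lie in $N$. They therefore form a finite dihedral system with no root orthogonal to $\alpha$, so its label is odd. The two chambers around this face having $\alpha$ as a wall have different labels, and they are related as stated. The segment meets each such codimension-two subspace at most once. ∎

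**Proof of Theorem A(2).** The labels along a route form a walk on odd-labelled edges. The walk never backtracks, since that would repeat a plane. If $G$ has no odd-labelled cycle, neither does $G_n$. Then prefixes with equal labels coincide, and lifts are unique. Proposition 4 gives the formula.

At $n=1$, the polynomial takes the value $\#\{\xi:r_\xi=0\}\le|D_2|$. For sharpness it therefore suffices to find an example with $|D_1|>|D_2|$.

Take $\widetilde D_4$ with centre $x$ and $|L|=|R|=2$. Attach a new vertex $o$ to the affine node by an edge with label 3. Then $G_n\setminus o$ is $\widetilde D_{n+4}$, with null root $\delta$. Use the standard coordinates $(a_1,a_2,z_1,\dots,z_n,a_3,a_4)$ for its finite root system. For an integer $A\ge4$, put
$$v=(A,A,0,\dots,0,A,A),\qquad\alpha=\alpha_o-v+2A^2\delta.$$
This is the image of $\alpha_o$ under a translation, so it is a root. The formula is compatible with stretching. For finite roots $\rho$, we have $(\alpha,\rho+i\delta)=-(\rho,v)-i$.

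By (2), the elements of $Y_n$ in the affine Weyl group correspond to the alcoves of the polytope
$$\min(0,(\rho,v))<(\rho,\cdot)<\max(1,(\rho,v)),$$
where $\rho$ runs over the positive finite roots. A descending chain that uses $s_o$ continues among roots of $\widetilde D_{n+4}$ with coefficient at most 1 at the affine node. The number of these roots is independent of $A$.

For $n=1$, the polytope contains the region
$$a_4<a_3<a_2<a_1<a_4+1,\qquad A/3<a_4<A/2,\qquad|z_1|<A/4.$$
So $|D_1|\ge cA^2$ for a constant $c>0$. For $n=2$, the forms $a_i-a_{i+1}$ and $z_1\pm z_2$ lie in $(0,1)$, and $a_1+a_2$ lies in $(0,2A)$. So $|D_2|=O(A)$. Thus $|D_1|>|D_2|$ for large $A$. ∎

## 5. Stretching classes

Say that $K\subseteq[n]$ is a set of *spectators* for $g\in W_n$ if $g=\pi h$ with $\pi\in\mathfrak S_n$ and $h\in W([n]\setminus K)$. Then $g\varepsilon_k=\varepsilon_{\pi(k)}$ for $k\in K$. If, in addition, $\pi K$ is a set of spectators for $g'$, then $K$ is one for $g'g$.

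**Proof of Theorem A(3).** If $t=0$, then $Y_n=Y_0$ and the claim is immediate. Let $t\ge1$, $n\ge2t+2$ and $u\in Y_n$.

For $\lambda\in T^+$, the sum $\gamma_k(\lambda)+\gamma_k(s_\alpha\lambda)$ is a positive multiple of $\alpha$. So at most $t$ inversions of $u$ involve a given $k$.

Apply the letters of a reduced word for $u$, from left to right, to each $\varepsilon_k$ with $t+1\le k\le n-t$. A letter moves the current image exactly when its inversion involves $k$. Inductively, before each move the image has a middle index, so the letter is a simple transposition in $\mathfrak S_n$. Thus $[t+1,n-t]$ is a set of spectators for $u^{-1}$. These indices keep their order, because their differences are rigid roots.

Put $J=[1,t+1]\cup[n-t,n]$ and $\zeta=u|_J\in Y_{2t+2}$. The same argument gives $\zeta^{-1}\varepsilon_{t+1}=\varepsilon_a$ and $\zeta^{-1}\varepsilon_{t+2}=\varepsilon_b$ with $a<b$.

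Write $u^{-1}=\pi h$ with $h\in W(J)$ and $\pi$ increasing on $J$. Comparing signs of roots shows that $h$ is the copy of $\zeta^{-1}$. Hence
$$u^{-1}\alpha=\iota_{\pi J}(\zeta^{-1}\alpha).$$
The indices omitted by $\pi J$ lie between its $a$th and $b$th elements. So $u^{-1}\alpha$ arises from $\zeta^{-1}\alpha$ by repeating coefficients at $x_a,\dots,x_{b-1}$. Moreover, $\zeta$ and the numbers of repetitions determine $u$.

By Lemma 5, exactly $b-a-1$ free particles lie between $\varepsilon_{t+1}$ and $\varepsilon_{t+2}$ at $\zeta$, namely $\zeta\varepsilon_i$ for $a<i<b$. By Proposition 4, the number of $u$ restricting to $\zeta$ therefore equals the number of ways to distribute $n-2t-2$ repetitions among $b-a$ coefficients. So every distribution occurs.

Adjacent repeatable coefficients differ, because $(\zeta\varepsilon_i,\alpha)\neq0$. We obtain one stretching class for each $\zeta\in Y_{2t+2}$. The classes are disjoint when lifts are unique. ∎

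## 6. Arbitrary diagrams

We now prove Theorem A(1), where lifts need not be unique.

Call $k\in[n]$ *deep* if $12\le k\le n-11$. For $u\in Y_n$ and middle $k$, let $u^{(k)}\in Y_{n+1}$ be obtained by repeating the entry $u_k$; it exists by Proposition 4. It suffices to find weights $\omega$ on $\bigsqcup_{n\ge23}Y_n$ such that:

- **(i)** the weights of the lifts of each root sum to 1;
- **(ii)** $\omega(u^{(k)})=\omega(u)$ whenever $k$ is deep.

To see this, let the *type* of $u$ consist of its first 11 entries, its last 11 entries, and the set of its deep entries. There are finitely many types, and by (ii) the weight depends only on the type. A type with $j$ distinct deep entries has $\binom{n-23}{j-1}$ members in $Y_n$, for every $n\ge23$. Also $j-1\le|S|+1$. By (i), $|D_n|=\sum_u\omega(u)$ is then the required polynomial.

### 6.1 Passages and blocks

Call $\lambda\in T^+$ a *passage* if some $\xi\in Y_2$ has exactly the free particles $\lambda$ and $\lambda-\alpha$. Call the fibre over such a $\xi$ a $\lambda$-fibre. The number $P$ of passages is independent of $n$.

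Suppose the plane of a step contains a root involving a middle index $k$. Then it contains $\gamma_k(\lambda)$ and $\gamma_k(\mu)$, where $\lambda\in T^+$ and $\mu=s_\alpha\lambda$. The step changes only the $k$th entry. So it stays in one fibre, in which $\lambda$ and $\mu$ are free.

Their orthogonality gives $(\lambda,\alpha)=1$ and $\alpha=\lambda-\mu$. A third free particle would be orthogonal to $\alpha$, which is impossible. So $\lambda$ is a passage, and the step moves the adjacent pair $\lambda,\mu$ past $\varepsilon_k$ in the shuffle.

A *block* of a route is a maximal run of such steps. It stays in one fibre and moves the pair in one direction.

**Lemma 7.** *A block that does not end the route ends with the pair at an end of the shuffle. Distinct blocks have distinct passages.*

*Proof.* Suppose that at the prefix $q$ the pair has middle $\varepsilon$'s on both sides, and the next label is $s'$. Put $\rho=q\alpha_{s'}$. If $s'$ lies on the path of Lemma 5, then $\rho$ involves a middle index. Otherwise $(\rho,e_i)$ increases weakly with $i$, and strictly across the pair. So again $\rho$ involves a middle index. In both cases the block continues.

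For middle $k$, the sign of $\lambda-\varepsilon_k$ changes only in blocks with passage $\lambda$. A second such block would therefore begin by recrossing the last plane of the first. ∎

Call $g\in\Gamma(u)$ *short* if some route from a prefix $p$ to the prefix $gp$ has at most five blocks.

**Lemma 8.** *If $g$ is short, the deep indices form a set of spectators for $g$, and they are sent to middle indices.*

*Proof.* Factor $g=(gp)p^{-1}$ along the route, and follow the deep $\varepsilon_k$. A step outside the blocks contributes a factor in $W(\{1,n\})$.

A block contributes the permutation relating two shuffles of the $n$-element set $E$. In them, $\varepsilon_k$ has position $k-1$ or $k+1$. So it is sent to $\varepsilon_k$, to $\varepsilon_{k\pm2}$, or into the pair. Inductively, before each of the at most five blocks, the followed indices lie in $[4,n-3]$. Their positions lie in $[3,n-2]$.

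By Lemma 7, they can be sent into the pair only by a block that ends the route. This too is impossible, since $(g\varepsilon_k,\alpha)=0$. So the followed indices are spectators for every factor. ∎

### 6.2 Doubling a spectator

Let $k$ be a spectator for $g=\pi h$, and put $k'=\pi(k)$. Define $\tilde g=\tilde\pi\tilde h\in W_{n+1}$ as follows. The element $\tilde h$ is the copy of $h$ in $W([n+1]\setminus\{k,k+1\})$. The permutation $\tilde\pi$ replaces the strand $k\mapsto k'$ by two parallel strands. Writing $\iota^j=\iota_{[n+1]\setminus\{j\}}$, we have
$$\tilde g\,\iota^k=\iota^{k'}g,\qquad\tilde g\,\iota^{k+1}=\iota^{k'+1}g.\tag{3}$$
The map $g\mapsto\tilde g$ is a bijection onto the elements that have $\{k,k+1\}$ as spectators and send them to consecutive increasing indices.

**Lemma 9.** *Let $u\in Y_n$ and let $k$ be deep. If $k$ is a spectator for $g$, then $g\in\Gamma(u)$ if and only if $\tilde g\in\Gamma(u^{(k)})$. Every short element of $\Gamma(u^{(k)})$ has the form $\tilde g$.*

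*Proof.* By (3), $g$ fixes $\alpha$ if and only if $\tilde g$ does. Assume they do.

Call a root $\rho$ *bad* for $(g,u)$ if $\rho$ is positive at $u$, $(\rho,\alpha)\ge0$, and $g\rho<0$. By (2), $gu\in Y_n$ if and only if there is no bad root. Also by (2), bad roots are positive, so $g$ changes their signs.

A root whose sign is changed by $\tilde g$ involves at most one of $k,k+1$. For $\tilde h$, this follows as in Lemma 1: the roots with this property form a stable set containing the inversions of the generators. For $\tilde\pi$, it holds because the two strands do not cross. It passes to the product because $\tilde h$ fixes $\varepsilon_k$ and $\varepsilon_{k+1}$.

So every bad root for $(\tilde g,u^{(k)})$ lies in the image of $\iota^k$ or $\iota^{k+1}$. Both corresponding restrictions of $u^{(k)}$ equal $u$. By (3), bad roots exist for $(\tilde g,u^{(k)})$ exactly when they exist for $(g,u)$.

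Now let $g'\in\Gamma(u^{(k)})$ be short. By Lemma 8, it has $\{k,k+1\}$ as spectators. By Lemma 5, $\varepsilon_k-\varepsilon_{k+1}$ is a wall of $u^{(k)}$. Its image $\varepsilon_i-\varepsilon_j$ is thus a wall of an element of $X_{n+1}$. All $\varepsilon_l-\varepsilon_{l+1}$ with $1\le l\le n$ are positive at that element, so $j=i+1$. ∎

**The case $P\le5$.** By Lemma 7, every element of every $\Gamma(u)$ is short. Lemmas 8 and 9 give $|\Gamma(u^{(k)})|=|\Gamma(u)|$ for deep $k$. So $\omega(u)=1/|\Gamma(u)|$ satisfies (i) and (ii).

### 6.3 Many passages force an affine subdiagram

**Lemma 10.** *Suppose $P\ge6$ and $n\ge3$. Let $\lambda$ be a passage and $p$ a prefix in a $\lambda$-fibre. There is a connected affine subdiagram $Z\subseteq G_n$ such that all prefixes lie in $pW_Z$ and have labels in $Z$. All differences of passages lie on the radical line of $pV_Z$.*

Here $W_Z$, $V_Z$ and $\Phi_Z$ refer to the standard parabolic subsystem.

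*Proof.* Let $\lambda'\ne\lambda$ be a passage. Put $\mu=\lambda-\alpha$ and $\mu'=\lambda'-\alpha$.

*Step 1: $(\lambda,\lambda')=1$.* By (1), $(\lambda,\lambda')\in\{0\}\cup[1,\infty)$ and $(\lambda,\mu')=(\lambda,\lambda')-1\le0$. So we must exclude $(\lambda,\lambda')=0$.

In that case $\lambda-\lambda'$ is a root orthogonal to $\alpha$. By symmetry, assume it is positive on $X_4$. Consider the rigid root
$$\lambda+\mu'-\varepsilon_2-\varepsilon_3=(\lambda-\varepsilon_2)+(\mu-\varepsilon_3)-(\lambda-\lambda')=(\lambda'-\varepsilon_2)+(\mu'-\varepsilon_3)+(\lambda-\lambda').$$
It is negative at the shuffle $\varepsilon_2,\varepsilon_3,\lambda,\mu$ and positive at the shuffle $\lambda',\mu',\varepsilon_2,\varepsilon_3$. This is a contradiction.

The argument applies to any two passages. So $\delta=\lambda'-\lambda\in V$ is orthogonal to $\alpha$, to $\varepsilon_1,\dots,\varepsilon_n$, and to all passages. In particular, it is isotropic.

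The reflections in $\lambda-\varepsilon_2$ and $\lambda'-\varepsilon_2$ produce the roots $\pm(\lambda-\varepsilon_2)+\mathbb Z\delta$. Applying $\operatorname{Sym}(E)$ gives the roots $\pm\alpha+\mathbb Z\delta$. Hence one of $\pm\delta$, say $\delta^+$, has nonnegative coefficients. Since inversion sets are finite, so does $u^{-1}\delta^+$ for every $u$.

If $q$ is a prefix with label $s$, the root $q^{-1}\delta^+-\alpha_s$ has a positive coefficient away from $s$. Therefore
$$\text{the coefficient of }q^{-1}\delta^+\text{ at }s\text{ is at least }1.\tag{4}$$

*Step 2: $(\eta,\delta^+)\le0$ for every root $\eta$ positive at $p$.* This statement is independent of the choice of $p$ in its fibre, since $\operatorname{Sym}(E)$ fixes $\delta$. It passes from $n+1$ to $n$ by restriction. So we may take $n$ large.

Suppose $(\alpha_y,p^{-1}\delta^+)>0$. Then $y$ is not on the path of Lemma 5. Since $y$ has at most $|S|+1$ neighbours, some three consecutive vertices of that path are not adjacent to $y$. Choose $p$ in the fibre so that the corresponding four entries of the shuffle are $\lambda,\mu,\varepsilon_k,\varepsilon_{k+1}$.

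Put $\eta=p\alpha_y$ and $c=(\eta,\delta)\neq0$, so that $c\delta=|c|\delta^+$. Let
$$\eta'=s_{\mu'-\varepsilon_{k+1}}s_{\lambda'-\varepsilon_k}\eta=\eta-c(\lambda+\mu-\varepsilon_k-\varepsilon_{k+1})-2|c|\delta^+.$$
By (4), the coefficient of $p^{-1}\eta'$ at the label of $p$ is at most $-c-2|c|<0$. So $\eta$ and $\eta'$ have opposite signs at $p$.

Take $p'$ in a $\lambda'$-fibre. The roots $p'^{-1}\eta$ and $p'^{-1}\eta'$ agree off the path of that fibre. They are not supported on this path, since $(\eta,\delta)\ne0$. So $\eta$ and $\eta'$ have the same sign at $p'$. But both are orthogonal to $\alpha$, so their signs are constant on $X_n$. This is a contradiction.

*Step 3: the subdiagram.* Let $Z$ be the support of $\delta_0=p^{-1}\delta^+$, and let $s$ be the label of $p$. Then $Z$ is the support of the root $\delta_0+\alpha_s$, so it is connected. Step 2 and $(\delta_0,\delta_0)=0$ give $(\alpha_y,\delta_0)=0$ for $y\in Z$. By the Perron–Frobenius criterion, $Z$ is affine: the form on $V_Z$ is positive semidefinite with radical $\mathbb R\delta_0$.

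Another choice of $\lambda'$ gives a nonnegative isotropic vector orthogonal to $\delta_0$, whose support is connected and contains $s$. This support avoids the outside neighbours of $Z$, since they pair negatively with $\delta_0$. So it lies in $Z$, and the vector is proportional to $\delta_0$. We can thus list the passages as $\lambda_1,\dots,\lambda_P$, with each $\lambda_{i+1}-\lambda_i$ a positive multiple of $\delta^+$.

*Step 4: routes stay in $Z$.* Suppose a step leads from $q\in pW_Z$, with label $s\in Z$, to a label $y\notin Z$. Put $\eta=-q\alpha_y$ and $c=(\eta,\alpha)=-(\alpha_y,\alpha_s)\ge1$. Then $\eta\in N$ by Lemma 6. By (4), $(\eta,\lambda_{i+1}-\lambda_i)\ge c$.

Both $\gamma_1(\lambda_i)$ and $\alpha-\gamma_1(\lambda_i)$ lie in $N$, so
$$-2<(\eta,\gamma_1(\lambda_i))<c+2.$$
Hence $(P-1)c<c+4$, which gives $P\le5$, a contradiction. Every prefix is joined to $p$ by a route, so the lemma follows. ∎

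### 6.4 The case $P\ge6$

Fix a passage $\lambda$ and put $\gamma=\lambda-\varepsilon_2$. Call $g$ *forward* if $g\gamma-\gamma$ is a nonzero nonnegative combination of simple roots. Define $\omega(u)=0$ if $\Gamma(u)$ contains a forward element, and $\omega(u)=1$ otherwise.

**Lemma 11.** *For $n\ge23$, each root in $D_n$ has exactly one lift of weight 1. If $\omega(u)=0$, then $\Gamma(u)$ contains a short forward element.*

*Proof.* Take $p$ and $Z$ from Lemma 10. If $Z$ is a tree, lifts are unique by Lemma 6, and there is nothing more to prove. Otherwise $Z=\widetilde A_{m-1}$, by the classification of affine diagrams. It contains the path of the fibre of $p$, so $m\ge n-1$.

Use standard coordinates for $p\Phi_Z$. Its roots are $v_i-v_j$ with $i\not\equiv j\pmod m$, and $v_i-v_{i+m}=\delta_*$ is its null root. The walls of $p$ in it are $v_i-v_{i+1}$, and $\alpha=v_0-v_1$. List the $v_i$ with $i\not\equiv0,1$ in order as $(\kappa_a)_{a\in\mathbb Z}$, so that $\kappa_{a+m-2}=\kappa_a-\delta_*$. Orient the cycle so that $\gamma$ has the form $v_0-\kappa_a$. The roots $\kappa_a-\kappa_{a+1}$ are orthogonal to $\alpha$, so they are positive on all of $X_n$.

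Let $p_a\in pW_Z$ be the chamber obtained from $p$ by moving the pair $v_0,v_1$ between $\kappa_a$ and $\kappa_{a+1}$. By Lemmas 6 and 10, every prefix is some $p_a$. The step from $p_{a-1}$ to $p_a$ has plane $\operatorname{span}(\alpha,v_0-\kappa_a)$, and it advances the label one place around $Z$.

Define the affine permutation
$$\tau:\quad v_0\mapsto v_0+\delta_*,\qquad v_1\mapsto v_1+\delta_*,\qquad\kappa_a\mapsto\kappa_{a+2}.$$
Its total displacement is zero, so $\tau\in pW_Zp^{-1}$. It sends $v_i-\kappa_a$ to $v_i-\kappa_{a+m}$ for $i=0,1$, and $p_a$ to $p_{a+m}$. Hence every $\Gamma(u)$ consists of powers of $\tau$. Moreover, $\tau^j$ is forward exactly when $j>0$.

We claim that if $u,\tau^ju\in Y_n$ with $j>0$, then $\tau^iu\in Y_n$ for $0\le i\le j$.

Suppose first that $u\in pW_Z$. The sign at $\tau^iu$ is independent of $i$ for roots outside $p\Phi_Z$, for the roots $\kappa_a-\kappa_b$, and for $\pm\alpha+\mathbb Z\delta_*$. For the remaining roots, $\pm(v_0-\kappa_a)$ and $\pm(v_1-\kappa_a)$, it is monotone in $i$. So $N(\tau^iu)\subseteq N(u)\cup N(\tau^ju)$, as needed.

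Suppose instead that $u\notin pW_Z$. Extend $u$ and $\tau^ju$ by the same chain to prefixes. Let $\eta$ be the root crossed when the first extension enters $pW_Z$. Then $\eta,\tau^j\eta\in N$. The generator used lies outside $Z$, and it is adjacent to $Z$ because $(\eta,\alpha)>0$. Hence $(\eta,\delta_*)\ge1$. Put
$$v=v_0+v_1-\frac2{m-2}\sum_{a=1}^{m-2}\kappa_a,\qquad\sigma=\frac{2m}{m-2}>2.$$
Then $(v,v)=\sigma$ and $\tau v=v+\sigma\delta_*$. The vector $\theta=\tau^j\eta-\eta$ lies in the positive semidefinite space $pV_Z$, and $|(\theta,v)|\ge j\sigma$. By Cauchy–Schwarz,
$$2j^2<j^2\sigma\le(\theta,\theta)=4-2(\eta,\tau^j\eta)<8.$$
So $j=1$, and the claim holds trivially.

The lifts of a root are therefore the elements $\tau^iu$ for $i$ in a finite interval. Exactly the last one has weight 1, and $\omega(u)=0$ implies $\tau\in\Gamma(u)$.

It remains to show that $\tau$ is then short. A route from $p_a$ to $p_{a+m}$ has $m$ steps. By Lemma 7, applied in both directions, every block other than the first and last moves the pair across a whole shuffle. Such a block uses a plane $\operatorname{span}(\alpha,\lambda_i-\varepsilon_2)$. These planes agree modulo $\delta_*$, so they occur a multiple of $m-2$ steps apart. There are at most two of them, and hence at most four blocks. ∎

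Lemma 11 gives (i). For (ii), let $k$ be a deep spectator for $g$, with $k'\ge2$. Both $\iota^{k+1}$ and $\iota^{k'+1}$ fix $\gamma$, so (3) gives
$$\tilde g\gamma-\gamma=\iota^{k'+1}(g\gamma-\gamma).$$
Thus $g$ is forward if and only if $\tilde g$ is. Lemmas 8, 9 and 11 now show that $\omega(u)=0$ if and only if $\omega(u^{(k)})=0$. This completes the proof of **Theorem A**. ∎

## 7. Shards

We use Reading's shards as in [D, §4]. A *fracture* of $\alpha^\perp$ is the annihilator of a rank-two subsystem that contains $\alpha$ as a non-simple root. The *shards* are the regions into which the fractures cut $\alpha^\perp$.

The root $\alpha$ is simple in a plane $\Pi$ exactly when $N\cap\Pi=\{\alpha\}$. So the fractures are $\alpha^\perp\cap\rho^\perp$ for $\rho\in N\setminus\{\alpha\}$. Compare the description by Speyer and Thomas given in [D].

**Proof of Theorem C.** Let $H=\alpha^\perp\subset V^*$. The coordinates $z_k=f(\varepsilon_k-\varepsilon)$ identify $\alpha^\perp\subset V_n^*$ with $H\times\mathbb R^n$.

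For $\lambda\in T$, define $g_\lambda(f)=f(\lambda-\varepsilon)$ on $H$. We have $g_\lambda=g_{\lambda'}$ exactly when $\lambda'-\lambda\in\mathbb R\alpha$. Since particles are unit vectors, this means $\lambda'\in\{\lambda,s_\alpha\lambda\}$. So the $t$ forms $g_\lambda$ with $\lambda\in T^+$ are distinct.

By Lemma 1, for every $n\ge0$, the fractures are those of $H$, multiplied by $\mathbb R^n$, together with the hyperplanes
$$z_k=g_\lambda\qquad(k\in[n],\ \lambda\in T^+).$$

Let $\mathcal B$ be the arrangement in $H$ formed by its fractures and the hyperplanes $g_\lambda=g_{\lambda'}$ for distinct $\lambda,\lambda'\in T^+$. Consider the relatively open faces $F$ of $\mathcal B$ that lie in no fracture. Let $k(F)$ be the number of distinct values of the $g_\lambda$ at a point of $F$.

Above $F$, the complement of the fractures consists of $(k(F)+1)^n$ relatively open convex cells of dimension $\dim F+n$. Additivity of the compactly supported Euler characteristic gives
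$$\#\{\text{shards}\}=\sum_F(-1)^{\operatorname{codim}F}(k(F)+1)^n.$$
Finally, $k(F)=t$ exactly when $F$ is a region of $\mathcal B$. So $c_t$ is the number of regions of $\mathcal B$, which is positive. ∎
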